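\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{examples}[thm]{Examples}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Jj}{{\mathcal J}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Pet}{\operatorname{Pet}}
\newcommand{\pp}{\operatorname{p}}
\newcommand{\rr}{\operatorname{r}}
\newcommand{\veps}{\varepsilon}

\title[Polynomial images and paths of bounded degree]{On polynomial images of Euclidean spaces\\ and polynomial paths of bounded degree}
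\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Any two points of a polynomial image of a Euclidean space are joined inside it by a polynomial path, whose degree is bounded independently of the points. We prove the converse for the semialgebraic sets that contain arbitrarily large balls and satisfy an interior ball condition at infinity. This is a polynomial counterpart of Shiota's conjecture on Nash images, and it characterizes the polynomial images among all sets with piecewise linear boundary. We also determine which convex semialgebraic sets, and which complements of such sets, are polynomial images, and which sets occur as the set of points at infinity of a polynomial image. In addition, every polynomial or regular image of dimension $d$ is shown to be an image of $\R^{d+1}$.
\end{abstract}

\maketitle

\section*{Introduction}

A set $S\subset\R^n$ is a \emph{polynomial image of $\R^N$} if $S=f(\R^N)$ for a map $f$ whose components are polynomials. It is a \emph{regular image of $\R^N$} if the components are allowed to have denominators without real zeros. We speak simply of a polynomial or regular image when $N$ is not specified. These sets are semialgebraic by the Tarski--Seidenberg principle, and in 1990 Gamboa \cite{g} asked for their characterization. The analogous problem for Nash maps was solved by Fernando \cite{f2}, who proved Shiota's conjecture: a semialgebraic set is a Nash image of a Euclidean space exactly when it is connected by analytic paths. For polynomial maps there is a complete answer in dimension one \cite{f1}. In higher dimension the literature follows two lines.

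\noindent{\em Obstructions.} A polynomial image is pure dimensional, its Zariski closure is irreducible, and every polynomial bounded on it is constant on it \cite{fg1,fg2}. Its set of points at infinity is connected \cite{fu1}.

\noindent{\em Constructions.} Fernando and Ueno \cite{fu2} singled out the \emph{semilinear} sets, or sets with piecewise linear boundary, which are those described by polynomials of degree one. They proved that for $n\geq2$ the complements of a bounded convex polyhedron and of its interior are polynomial images of $\R^n$, and in \cite{fu3} they treated the unbounded polyhedra that do not disconnect $\R^n$. Fernando, Gamboa and Ueno \cite{fgu} determined the convex polyhedra that are polynomial images. They pointed out there that these constructions are specific to each family, that a general existence principle is lacking, and that the case of arbitrary convex sets is open.

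The aim of this article is to supply such a principle. We say that $S$ is \emph{uniformly connected by polynomial paths} if there is an integer $D$ such that any two points of $S$ are the ends of a path $[0,1]\to S$ whose components are polynomials of degree at most $D$. Every polynomial image has this property, as one sees by taking images of segments. The bound $D$ matters: it is observed in \cite{fu1} that any two points of $\{0\leq x\leq1,\ y\geq0\}\cup\{0\leq y\leq x\}$ lie on a polynomial curve inside this set, although it is not a polynomial image.

A semialgebraic set $S\subset\R^n$ will be called \emph{spacious} if there is a finite set $\Pp$ of nonconstant polynomials with the following property:
\begin{quote}
for each $r>0$ there is $C>0$ such that every $x\in S$ with $|P(x)|\geq C$ for all $P\in\Pp$ lies in the closure of an open ball of radius $r$ contained in $S$.
\end{quote}
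All semilinear sets are spacious. So are the complements of convex sets, the sets given by one generic polynomial inequality, and finite unions of spacious sets (see Examples \ref{ex}). The definition imposes nothing on a bounded region, or on a region where some nonconstant polynomial is bounded. Thus $S$ may be neither open nor closed, it may be pinched, and it may have thin unbounded tentacles. Our main result is the following.

\begin{mthm}\label{main}
Let $S\subset\R^n$ be a spacious semialgebraic set with nonempty interior. The following assertions are equivalent:
\begin{itemize}
\item[(i)] $S$ is a polynomial image of $\R^{n+1}$.
\item[(ii)] $S$ is a polynomial image of some Euclidean space.
\item[(iii)] $S$ contains arbitrarily large balls and is uniformly connected by polynomial paths.
\end{itemize}
In particular, a semilinear set is a polynomial image if and only if it contains arbitrarily large balls of its affine hull and is uniformly connected by polynomial paths.
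\end{mthm}

The next three theorems need no hypothesis at infinity. Following \cite{fg2}, let $\pp(S)$ and $\rr(S)$ be the least $N\geq1$ such that $S$ is a polynomial, respectively regular, image of $\R^N$, or $+\infty$ if there is no such $N$.

\begin{mthm}\label{dim}
If $S$ is a semialgebraic set of dimension $d$, then $\pp(S)$ and $\rr(S)$ belong to $\{d,d+1,+\infty\}$.
\end{mthm}

The case $d=1$ is in \cite{f1}. The value $d+1$ cannot be avoided, here or in Theorem \ref{main}, since the complement of a closed ball of $\R^n$, $n\geq2$, has $\pp=n+1$ \cite{fu2}. Over an algebraically closed field, surjections from an affine space of dimension $d+1$ onto certain $d$-dimensional varieties were obtained in \cite{ku,akz}.

\begin{mthm}\label{convex}
Let $C\subsetneq\R^n$ be a nonempty convex semialgebraic set.
\begin{itemize}
\item[(i)] $C$ is a polynomial image if and only if every affine function bounded on $C$ is constant on $C$.
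\item[(ii)] $\R^n\setminus C$ is a polynomial image if and only if it is connected.
\end{itemize}
\end{mthm}

Thus the results on polyhedra quoted above extend to all convex semialgebraic sets, at the cost of one more variable.

The \emph{set of points at infinity} $S_\infty$ of $S\subset\R^n$ is the intersection of the closure of $S$ in $\R\PP^n$ with the hyperplane at infinity $\R\PP^{n-1}$. The problem of realizing a given set as $S_\infty$ is raised in \cite[Question 4.5]{fu1}. For polynomial maps the answer depends on rational curves; the precise meaning of a chain is given in Section \ref{s7}.

\begin{mthm}\label{infinity}
A nonempty closed semialgebraic set $X\subset\R\PP^{n-1}$ is the set of points at infinity of a polynomial image $S\subset\R^n$ if and only if there is $D$ such that any two points of $X$ are joined in $X$ by a chain of rational arcs of total degree at most $D$.
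\end{mthm}

The following table collects the criteria. In each row, $\pp(S)\leq\dim S+1$ if the condition holds, and $\pp(S)=+\infty$ otherwise.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|}
\hline
$S\subset\R^n$, with nonempty interior&Condition\\
\hline
spacious (for instance, semilinear)&large balls and paths of bounded degree\\
convex&no nonconstant affine function is bounded on $S$\\
complement of a convex set&connected\\
\hline
\end{tabular}
\end{center}
As explained in \cite{fu2}, such representations reduce questions of optimization and positivity on $S$ to unconstrained ones. We do not know whether the implication (iii)$\Rightarrow$(ii) of Theorem \ref{main} holds for sets that are not spacious, and we do not decide between the two finite values in Theorem \ref{dim}.

The proof of Theorem \ref{main} has two parts. First, a set is a polynomial image if it is swept out by polynomial half-lines from one polynomial family, all of whose members eventually enter its interior. Second, a path from a point of $S$ to an infinitely distant point can be bent, one scale at a time, into a half-line with prescribed behaviour at infinity. The second part is guided by the smoothing of chains and combs of rational curves \cite{kmm}, although it uses only explicit formulas. Coverings by polynomial curves of bounded degree also appear, for sets of nonproperness, in the work of Jelonek and Laso\'n \cite{jl}.

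Section \ref{s1} contains preliminaries, and Section \ref{s2} proves Theorem \ref{dim}. The two tools just described are developed in Sections \ref{s3} and \ref{s5}. They are used in Section \ref{s4} to prove Theorem \ref{convex}(i), and in Section \ref{s6} to prove Theorems \ref{main} and \ref{convex}(ii). Theorem \ref{infinity} is proved in Section \ref{s7}.

\section{Preliminaries on semialgebraic sets}\label{s1}

We write $|x|$ for the Euclidean norm, $B(a,r)$ for the open ball, and $\Int$ and $\Cl$ for interior and closure in the ambient space. We use freely semialgebraic choice, the transfer principle, and the fact that each semialgebraic set is a linear projection of an algebraic set. The extension of $S$ to a real closed field $K$ is denoted $S(K)$. General references are \cite{bcr,bpr}.

\subsection{Standard estimates}\label{facts}
The following facts hold over any real closed field $K$.

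(a) A continuous semialgebraic function on a closed semialgebraic set is bounded in absolute value by a polynomial $C(1+|x|^2)^e$ \cite[2.6.2]{bcr}.

(b) The germs at $+\infty$ of semialgebraic functions of a variable $s$ form a real closed field, the field of algebraic Puiseux series in $1/s$. A nonzero germ $g$ is asymptotic to $cs^{\deg g}$, where $c\in K\setminus\{0\}$ and $\deg g\in\mathbb Q$, and $\deg g'\leq\deg g-1$. The degree of a vector of germs is the largest degree of its entries. If $p\geq2$ is divisible enough, the expansions of $g(s^p)$ and $g(s+s^p)$ have integer exponents.

(c) If a continuous semialgebraic function $g\geq0$ on a closed bounded interval vanishes at most at $a_1,\dots,a_l$, with orders at most $m$, then $g(v)\geq c\prod_i|v-a_i|^m$ for some $c>0$. In a semialgebraic family of functions of one variable, the number of isolated zeros and their orders are bounded, because each member satisfies a nonzero polynomial equation of bounded degree.

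(d) Let $g$ be a smooth semialgebraic function on a closed bounded interval $I$. Let $H$ be its Hermite interpolation polynomial, of degree $<l$, at points $u_1,\dots,u_l\in I$ (repetitions allowed). Then the coefficients of $H$ are bounded by $C$, and $|g(u)-H(u)|\leq C\prod_i|u-u_i|$ on $I$, where $C$ depends only on $I$, $l$ and a bound for $g,g',\dots,g^{(l)}$ on $I$. Indeed, Rolle's theorem bounds the divided differences in Newton's formula by these derivatives. Note that $C$ does not depend on the distances between the points $u_i$.

\subsection{Sets with large balls}

\begin{examples}\label{ex}
The following semialgebraic sets are spacious.

(1) Semilinear sets. Take for $\Pp$ the polynomials of degree one in a description of the set.

(2) Complements of convex sets. Each point lies in the closure of an open half-space contained in the complement.

(3) The sets $\{P>0\}$ and $\{P\geq0\}$, if the leading form of $P$, of degree $d\geq1$, has no critical point in $\R^n\setminus\{0\}$. For large $x$ we have $|\nabla P(x)|\geq c|x|^{d-1}$, and the second derivatives are $O(|x|^{d-2})$. Hence $P>P(x)$ on a ball of radius $c'|x|$ tangent at $x$ to the level set. Take $\Pp=\{|x|^2\}$.

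(4) Sets on which a nonconstant polynomial is bounded, and finite unions of spacious sets.
\end{examples}

\begin{lem}\label{axis}
Let $S\subset\R^n$ be a semialgebraic set that contains arbitrarily large balls, and let $\Pp$ be a finite set of nonconstant polynomials. There is $y\in\R[s]^n$ such that $y(0)=0$, $B(y(s),s)\subset S$ for all large $s$, and $P\circ y$ is nonconstant for each $P\in\Pp$.
\end{lem}
\begin{proof}
Choose a semialgebraic germ $a$ with $B(a(s),s)\subset S$, and $p\geq2$ such that $a(s^p)$ has integer exponents. Let $\alpha(s)$ be the sum of the terms of $a(s^p)$ with positive exponent. Pick $b\in\R^n$ such that $P(\alpha(1)+b)\neq P(0)$ for all $P\in\Pp$, and put $y(s):=\alpha(s)+sb$. Then $B(y(s),s)\subset B(a(s^p),s^p)$ for large $s$.
\end{proof}

\subsection{Finite coverings}

\begin{lem}\label{sheet}
Let $Z\subset\R^N$ be an algebraic set of dimension $d\geq0$, and let $u=(u_1,\dots,u_d)$. There are $p\in\R[u,\theta]$ monic in $\theta$, a nonzero $h\in\R[u]$ and $\varphi\in\R[u,\theta,1/h]^N$ such that:
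\begin{itemize}
\item[(i)] the complex roots of $p(u,\cdot)$ are simple whenever $h(u)\neq0$;
\item[(ii)] $\varphi$ maps $Y:=\{p=0,\ h\neq0\}\subset\R^{d+1}$ into $Z$, and $Z\setminus\varphi(Y)$ lies in an algebraic subset of $Z$ of dimension $<d$.
\end{itemize}
Moreover, $h$ may be replaced by any nonzero multiple.
\end{lem}
\begin{proof}
Let $A$ be the coordinate ring of the union $Z_d$ of the $d$-dimensional components of $Z$. By Noether normalization $A$ is finite over a polynomial ring $\R[u]$, and it is torsion free because it is reduced and equidimensional. The algebra $A\otimes\R(u)$ is a finite product of finite separable extensions of the infinite field $\R(u)$, so it is generated by one element $\theta\in A$. Its minimal polynomial $p$ is squarefree and has coefficients in $\R[u]$. For a suitable nonzero multiple $h$ of the discriminant, $A[1/h]=\R[u,\theta,1/h]/(p)$. Writing the coordinate functions in this ring gives a map $\varphi$ with $\varphi(Y)=Z_d\setminus\{h=0\}$.
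\end{proof}

\section{Dimension of the source}\label{s2}

Theorem \ref{dim} follows from a covering property of algebraic sets. Its proof uses the familiar device of pushing an unwanted locus to infinity, so that what remains is a closed hypersurface.

\begin{lem}\label{cover}
Each algebraic set $Z\subset\R^N$ of dimension at most $d$ is contained in the image of a polynomial map $g:\R^{d+1}\to\R^N$.
\end{lem}
\begin{proof}
For $d=0$ this is Lagrange interpolation. We proceed by induction, and we may assume $\dim Z=d\geq1$. Take $p,h,\varphi,Y$ as in Lemma \ref{sheet}, with $h$ divisible by $u_1$. If $e:=\deg_\theta p$, then
$$
Q(u,w):=h^e\,p(u,w+1/h)
$$
is a polynomial congruent to $1$ modulo $h$. The polynomial $h':=(1-Q)/h$ equals $1/h$ on $\{Q=0\}$, and $(u,w)\mapsto(u,w+h')$ maps $\{Q=0\}$ onto $Y$. Substituting $w+h'$ for $\theta$ and $h'$ for $1/h$ in $\varphi$, we get a polynomial map $g_1:\R^{d+1}\to\R^N$ with $g_1(\{Q=0\})=\varphi(Y)$.

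By induction, $Z\setminus\varphi(Y)$ lies in the image of a polynomial map $g_0$ in the $d$ variables $u_2,\dots,u_d,w$. The map $g:=g_1+Q\,(g_0-g_1)$ agrees with $g_1$ on $\{Q=0\}$. It agrees with $g_0$ on the hyperplane $\{u_1=0\}$, where $Q=1$. Hence its image contains $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dim}]
Clearly $\pp(S),\rr(S)\geq d$. Let $S=f(\R^N)$ with $f$ polynomial or regular. Let $Z$ be the Zariski closure of the image of a semialgebraic section $S\to\R^N$ of $f$. Then $\dim Z=d$ and $f(Z)=S$. With $g$ as in Lemma \ref{cover}, the map $f\circ g$ is polynomial or regular, respectively, and its image is $S$.
\end{proof}

\section{First tool: families of rays}\label{s3}

\begin{define}
A \emph{ray} of a semialgebraic set $S\subset\R^n$ is a polynomial curve $\gamma\in\R[t]^n$ such that $\gamma(t)\in S$ for all $t\geq0$, and $\gamma(t)\in\Int S$ for all but finitely many $t\geq0$. Its \emph{origin} is $\gamma(0)$. The same definition is used over any real closed field.
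\end{define}

The purpose of this section is to prove the following existence principle.

\begin{thm}\label{rays}
Let $S\subset\R^n$ be semialgebraic and let $F:\R^k\times\R\to\R^n$ be a polynomial map. Suppose that there is a polynomial $\rho$ such that $F(\tau,t)\in\Int S$ whenever $t\geq\rho(\tau)$. Let $S_F$ be the set of origins of those curves $F(\tau,\cdot)$ that are rays of $S$. Then there is a polynomial image $S'$ with $S_F\subset S'\subset S$.
\end{thm}

We begin with vertical half-lines in an open set.

\begin{lem}\label{open}
Let $\Omega\subset\R^k\times\R$ be an open semialgebraic set that contains $\{t\geq\rho(\tau)\}$ for some polynomial $\rho$. Then $E:=\{(\tau,t):\ \{\tau\}\times[t,+\infty)\subset\Omega\}$ is a polynomial image.
\end{lem}
\begin{proof}
After the automorphism $(\tau,t)\mapsto(\tau,t-\rho(\tau))$ we may assume $\rho=0$. The set $E$ is open, contains $\{t\geq0\}$, and is stable under increasing $t$. Write $E=\pi(\{q=0\})$, where $q$ is a polynomial on $\R^M$ and $\pi=(\pi_1,\pi_2):\R^M\to\R^k\times\R$ is linear. On the closed set $\R^M\setminus\pi^{-1}(E)$ the polynomial $q$ has no zeros. By \ref{facts}(a) there is a positive polynomial $R$ such that $|\pi_2|\leq Rq^2$ on this set.

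Put $G:=(\pi_1,\pi_2+Rq^2)$. If $\pi(z)\in E$, then $G(z)\in E$. Otherwise the last coordinate of $G(z)$ is nonnegative, and again $G(z)\in E$. Since $G=\pi$ on $\{q=0\}$, the image of $G$ is $E$.
\end{proof}

This suffices for Theorem \ref{rays} when $S$ is open. In general a ray passes through boundary points of $S$, and nearby curves of the family may leave $S$ there. We therefore build a new family, whose members are forced to have admissible jets at such points.

\begin{proof}[Proof of Theorem \ref{rays}]
Put $W:=\{(\tau,t):\ F(\tau,t+\rho(\tau))\in S\}$, so that $\{t\geq0\}\subset\Int W$. For $z=(\tau,t_0)$ let $\gamma_z(w):=(\tau,t_0+w^2)$. Let $T$ be the semialgebraic set of those $z$ for which $\gamma_z$ is a ray of $W$. If $F(\tau,\cdot)$ is a ray of $S$, then $(\tau,-\rho(\tau))\in T$. Hence it is enough to find a polynomial image between $T$ and $W$. Write $\vec e:=(0,\dots,0,1)\in\R^{k+1}$.

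\smallskip
\noindent{\bf Step 1.} \emph{Admissible jets.} For $z\in T$ let $\Sigma_z$ consist of $0$ and of the values $w\geq0$ with $\gamma_z(w)\notin\Int W$. The quadratic curves
$$
j(\sigma)=\gamma_z(w_0+\sigma),\qquad z\in T,\ w_0\in\Sigma_z,
$$
form a semialgebraic set $\Jj\subset\R^{3(k+1)}$. By \ref{facts}(c), each $\Sigma_z$ has at most $r$ elements for some fixed $r$. Also by \ref{facts}(c), there are an even integer $m\geq4$ and a semialgebraic function $\varrho:\Jj\to(0,1]$ such that
\begin{equation}\label{safe}
j(0)\in W\quad\text{and}\quad B(j(\sigma),|\sigma|^{m-1})\subset W\quad\text{for } j\in\Jj,\ 0<|\sigma|<\varrho(j).
\end{equation}

Split $\Jj$ into finitely many semialgebraic pieces on which $\varrho$ is continuous. Write each piece as a projection of an algebraic set, and apply Lemma \ref{sheet} repeatedly. We obtain a finite list of data $(p_a,h_a,\varphi_a,Y_a)$, $a\in A$, such that the sets $\varphi_a(Y_a)$ have union $\Jj$ and each $\varrho\circ\varphi_a$ is continuous on $Y_a$. We repeat each item of the list $r$ times, and we use a separate tuple of variables $u_a$ for each $a\in A$.

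\smallskip
\noindent{\bf Step 2.} \emph{The new family.} Let $e_a:=\deg_\theta p_a$ and $e:=\sum_ae_a$. Let $\zeta_a(\theta)$ be a polynomial of degree $<e_a$ whose coefficients are new variables. Denote by $b$ the tuple of all these coefficients and all the $u_a$. Define
$$
\chi(b,w):=\prod_{a\in A}\ \prod_{p_a(u_a,\theta)=0}(w-\zeta_a(\theta)),\qquad h(b):=\Big(\operatorname{disc}_w\chi\cdot\prod_{a\in A}h_a\Big)^2,
$$
where $\theta$ runs over the complex roots, with multiplicity. Both are real polynomials, and $\chi$ is monic of degree $e$ in $w$. When all $h_a(u_a)\neq0$, Lagrange interpolation allows us to prescribe the $e$ values $\zeta_a(\theta)$ in any way compatible with complex conjugation. In particular $h\neq0$.

Let $b$ be real with $h(b)\neq0$. Each complex root $\zeta$ of $\chi(b,\cdot)$ comes from a unique pair $(a,\theta)$, and we attach to it the quadratic curve $j_\zeta:=\varphi_a(u_a,\theta)$. If $\zeta$ is real, then $\theta$ is real by uniqueness, and so $j_\zeta\in\Jj$. We call a curve $c\in\R[w]^{k+1}$ \emph{$b$-adapted} if
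$$
c(\zeta+\sigma)\equiv j_\zeta(\sigma)\pmod{\sigma^m}\quad\text{for each root $\zeta$ of $\chi(b,\cdot)$.}
$$
Hermite's interpolation formula is symmetric in the roots of each $p_a$, and its denominators divide a power of $h$. It therefore gives $G_0\in\R[b,1/h][w]^{k+1}$ such that $G_0(b,\cdot)$ is $b$-adapted whenever $h(b)\neq0$. The polynomial
$$
Q(b,w):=h^e\chi(b,w+1/h)=\prod_\zeta\big(1+h\cdot(w-\zeta)\big)
$$
is congruent to $1$ modulo $h$. Hence $G_1:=(1-Q^m)^\nu\,G_0(b,w+1/h)$ is polynomial for a large integer $\nu$. Fix $N>\max\{\deg_wG_1,\,me\}$ and define
$$
G(\beta,w):=G_1(b,w)+Q(b,w)^m\Big(\sum_{i<N}c_iw^i+\eta\,w^N\vec e\Big),\qquad\eta:=(\xi_1\xi_2-1)^2+\xi_1^2 .
$$
Here $\beta:=(b,c_0,\dots,c_{N-1},\xi_1,\xi_2)$, with $c_i\in\R^{k+1}$, ranges over a Euclidean space, and $\eta$ takes exactly the positive values. Fix $b$ with $h(b)\neq0$. As the other parameters vary, $w\mapsto G(\beta,w-1/h(b))$ runs over all the $b$-adapted curves of degree $me+N$ whose leading coefficient is a positive multiple of $\vec e$.

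Let $\Omega:=\Int(G^{-1}(W))$. For any $\beta$, if $w\geq\max|\zeta|$ then each factor of $Q$ has real part $\geq1$, so $Q^m\geq1$. If moreover $\eta\,(w-1)$ exceeds the sum of the norms of the $c_i$ and of the coefficients of $G_1(b,\cdot)$, the last coordinate of $G(\beta,w)$ is positive. By \ref{facts}(a), $\Omega$ satisfies the hypothesis of Lemma \ref{open}. If $E\subset\Omega$ is the set provided by that lemma, then $G(E)$ is a polynomial image contained in $W$. It remains to prove that $T\subset G(E)$.

\smallskip
\noindent{\bf Step 3.} \emph{A member of the family close to a given ray.} Fix $z\in T$. For each $w_i\in\Sigma_z$ select an index $a$ and a point of $Y_a$ that $\varphi_a$ maps to $\gamma_z(w_i+\cdot)$, using different indices for different $w_i$. Choose the remaining $u_a$ with $h_a(u_a)\neq0$. Assign the values $w_i$ to the selected roots, and values $\Lambda\zeta'_l$ to the other roots. Here the $\zeta_l'$ are fixed distinct complex numbers with negative real part, compatible with conjugation, and $\Lambda>0$ is large. This determines $b$, with $h(b)\neq0$. The curve $j_l$ attached to $\Lambda\zeta_l'$ does not depend on $\Lambda$. Put
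$$
\chi_1(w):=\prod_i(w-w_i),\qquad\chi_2(w):=\prod_l\Big(1-\frac{w}{\Lambda\zeta'_l}\Big).
$$
Then $\chi_2^m\geq1$ on $[0,+\infty)$, and $\chi_2\to1$ on compact sets as $\Lambda\to\infty$.

Let $H_\Lambda$ be the real polynomial curve of degree $<m\deg\chi_2$ that is congruent to
$$
\big(j_l(w-\Lambda\zeta_l')-\gamma_z(w)\big)/\chi_1(w)^m
$$
modulo $(w-\Lambda\zeta_l')^m$ for each $l$. In the variable $w/\Lambda$ the interpolation points are fixed, and the interpolated functions are $O(\Lambda^{2-m})$ on fixed complex discs around them. Hence the coefficients of $H_\Lambda$ tend to $0$. For each $\eta_0>0$ the curve
$$
c:=\gamma_z+\chi_1^m\big(H_\Lambda+\eta_0\,\chi_2^m\,(1+w^N)\,\vec e\,\big)
$$
is $b$-adapted and has degree $me+N$, with leading coefficient a positive multiple of $\vec e$. So $c(w)=G(\beta,w-1/h(b))$ for some $\beta$. Also $c(0)=z$.

Choose $w^*>\max\Sigma_z$ such that the last coordinate of $\gamma_z(w^*)$ is positive. By \eqref{safe} there is $\delta>0$ with $B(\gamma_z(w),\delta\chi_1(w)^m)\subset W$ for $w\in[0,w^*]$. Take $\eta_0$ with $3\eta_0(1+(w^*)^N)<\delta$. Then take $\Lambda$ so large that $\chi_2^m\leq2$ on $[0,w^*]$ and $|H_\Lambda|\leq\eta_0(1+w^N)$ on $[0,+\infty)$. It follows that $c(w)\in\Int W$ for $w\in[0,w^*]\setminus\Sigma_z$. For $w\geq w^*$ the last coordinate of $c(w)$ is at least that of $\gamma_z(w)$, and again $c(w)\in\Int W$. Thus $(\beta,w-1/h(b))\in\Omega$ for all $w\geq0$ outside $\Sigma_z$.

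Finally, let $w_i\in\Sigma_z$ and let $(\beta',w)$ be close to $(\beta,w_i)$. Then $\chi(b',\cdot)$ has a real root $\zeta$ close to $w_i$, which comes from a point of $Y_a$ close to the selected one. So $\varrho(j_\zeta)$ is bounded below by a positive constant. Since the curve is $b'$-adapted,
$$
\big|G(\beta',w-1/h(b'))-j_\zeta(w-\zeta)\big|\leq C|w-\zeta|^m
$$
with $C$ locally uniform. By \eqref{safe}, $G(\beta',w-1/h(b'))\in W$. Hence $(\beta,w_i-1/h(b))\in\Omega$ too. We conclude that $(\beta,-1/h(b))\in E$, and $G$ maps this point to $z$.
\end{proof}

\begin{cor}
Let $g:\R^{n-1}\to\R$ be a continuous semialgebraic function. Every semialgebraic set $S$ with $\{t>g(x)\}\subset S\subset\{t\geq g(x)\}$ is a polynomial image of $\R^{n+1}$.
\end{cor}
\begin{proof}
Apply Theorem \ref{rays} to $F(x,t_0,t):=(x,t_0+t)$, and then Theorem \ref{dim}.
\end{proof}

\section{Convex sets as polynomial images}\label{s4}

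\begin{proof}[Proof of Theorem \ref{convex}(i)]
The condition is necessary, because a bounded polynomial on $\R^N$ is constant. For the converse we replace $\R^n$ by the affine hull of $C$, and we may assume $n\geq1$ and $0\in\Int C$.

The set $C$ contains arbitrarily large balls. Otherwise, by John's ellipsoid theorem \cite{j}, the sets $C\cap B(0,i)$ have width at most some fixed $M$. So there are unit vectors $\nu_i$ with $|\langle\nu_i,\cdot\rangle|\leq M$ on $C\cap B(0,i)$. A limit point of the $\nu_i$ gives a nonconstant linear function bounded on $C$, against the hypothesis.

Let $y$ be the curve of Lemma \ref{axis}. For $x\in\R^n$ and $\mu,t\in\R$ put
$$
F(x,\mu,t):=x+\theta\,y(v),\qquad\theta:=\frac{t}{1+t},\quad v:=(1+\mu^2)(1+t).
$$
This map is polynomial, since $y(0)=0$. If $t\geq1$, $v>2|x|$ and $v$ is large, then $y(v)+x/\theta\in B(y(v),v)\subset\Int C$, and so $F=\theta\,(y(v)+x/\theta)\in\Int C$. Thus the hypothesis of Theorem \ref{rays} holds.

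Now let $x\in C$. If $\mu$ is large, then $y(v)+x\in\Int C$ for all $t\geq0$. Hence $F=(1-\theta)x+\theta\,(y(v)+x)$ lies in $\Int C$ for all $t>0$. So every point of $C$ is the origin of a ray of the family, and $C$ is a polynomial image.
\end{proof}

\begin{cor}
The convex hull of a polynomial image is a polynomial image.
\end{cor}

The dimension of the source may have to increase: \cite{fgu} gives a polynomial image of $\R^2$ whose convex hull is not a polynomial image of $\R^2$.

\section{Second tool: bending paths into rays}\label{s5}

Throughout this section $S\subset\R^n$ is spacious, contains arbitrarily large balls, and is connected by polynomial paths of degree at most $D$, where $D\geq1$. We add to $\Pp$ a nonconstant polynomial $P_0$ that vanishes on $\Cl S\setminus\Int S$, and we fix a curve $y$ as in Lemma \ref{axis}. Our goal is the following.

\begin{prop}\label{bend}
Let $K$ be a real closed extension of $\R$ and let $x\in S(K)$. There are a ray $\gamma$ of $S(K)$ with origin $x$ and a nonconstant monic polynomial $\sigma$ over $K$ such that $\deg(\gamma-y\circ\sigma)<\deg\sigma$.
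\end{prop}

Fix $K$ and $x$, and let $L$ be the field of germs at $s=+\infty$ of semialgebraic functions over $K$. Limits, constants and the word ``large'' refer to the order of $K$. By transfer there is $\Gamma\in L[t]^n$ of degree at most $D$ such that
$$
\Gamma(0)=y(s),\qquad\Gamma(1)=x,\qquad\Gamma([0,1])\subset S(L).
$$
This is the only use of the bound on the degrees. We also view $\Gamma$ as a function $\Gamma(s,t)$ of a large $s\in K$ and of $t\in[0,1]\subset K$. The ray will follow $\Gamma(s,t)$ while $t$ decreases from $1$ to $0$ and $s$ increases to infinity.

\subsection{Room around the path}
For $\veps\in\{\pm1\}^n$ and $\varrho\geq0$ define the \emph{petal}
$$
\Pet_\veps(\varrho):=\{\Delta:\ |\Delta|^2<\varrho\,\veps_j\Delta_j\ \text{ for } j=1,\dots,n\}.
$$
It is an open subset of $B(0,\varrho)$, and it increases with $\varrho$. Suppose that $\ell:=|a-z|\leq\varrho$, and choose $\veps$ with $\veps_j(a_j-z_j)\geq0$ for all $j$. Then
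\begin{equation}\label{inball}
z+\Pet_\veps(\varrho)\subset B(a,\varrho).
\end{equation}
Indeed, each $\Delta$ in the petal satisfies $\langle\Delta,a-z\rangle\geq\ell|\Delta|^2/\varrho$ and $0<|\Delta|<\varrho$. Hence $|z+\Delta-a|^2\leq|\Delta|^2(1-2\ell/\varrho)+\ell^2<\varrho^2$.

\begin{lem}\label{nodes}
There are elements $0<t_r<\dots<t_1=1$ of $L$, called \emph{nodes}, a rational $\kappa\in(0,1)$ and an integer $m\geq1$ with the following property. Put
$$
\omega(t):=\prod_{i=1}^r\frac{|t-t_i|}{t+t_i}.
$$
For each $t\in(0,1)\subset L$ other than a node,
\begin{equation}\label{room}
\Gamma(t)+\Pet_{\veps(t)}\big(s^\kappa\omega(t)^m\big)\subset S(L),
\end{equation}
where the sign vector $\veps(t)$ is constant on each of the intervals into which the nodes cut $(0,1)$.
\end{lem}
\begin{proof}
For $P\in\Pp$ write $P(\Gamma(t))=P(y(s))\prod_\alpha(1-t/\alpha)$, with $\alpha\in L[\sqrt{-1}]$. As a first set of nodes take $1$ and all the moduli $|\alpha|\leq1$. For $t\in[0,1]$ we have $|1-t/\alpha|\geq|1-t/|\alpha||\geq\omega(t)$; if $|\alpha|>1$, this follows by using the node $1$. Since $P\circ y$ is a nonconstant polynomial, there are a real $c>0$ and an integer $m_1\geq1$ such that
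$$
|P(\Gamma(t))|\geq c\,s\,\omega(t)^{m_1}\qquad\text{for }P\in\Pp,\ t\in[0,1].
$$

In the definition of a spacious set the constant $C$ can be chosen as a semialgebraic function of the radius. So for large radii it can be taken to be the $a$-th power of the radius, for some integer $a\geq1$. Put $\kappa:=1/(3a)$. If $\omega(t)^{m_1}\geq s^{-1/2}$, then $|P(\Gamma(t))|\geq s^{1/3}$ for all $P\in\Pp$. By transfer and \eqref{inball}, $\Gamma(t)+\Pet_\veps(s^\kappa)\subset S(L)$ for some $\veps$.

Suppose now that $\omega(t)^{m_1}<s^{-1/2}$. There is a real $c'>0$ such that, for every $z\in S$, the ball of centre $z$ and radius $c'|P_0(z)|(1+|z|)^{-\deg P_0}$ misses $\{P_0=0\}$. This ball is therefore contained in $S$. As $|\Gamma(t)|$ is bounded on $[0,1]$ by a power of $s$, we get $B(\Gamma(t),s^{-b}\omega(t)^{m_1})\subset S(L)$ for a fixed integer $b\geq0$. With $m:=(2b+3)m_1$, this radius is at least $s^\kappa\omega(t)^m$.

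In both cases \eqref{room} holds for some $\veps(t)$, which we choose semialgebraically. Adding the finitely many points where $\veps(t)$ is not locally constant to the nodes can only decrease $\omega$.
\end{proof}

By transfer, the conclusion of Lemma \ref{nodes} holds over $K$ for each large $s\in K$. We then write $\omega(s,t)$ and $\veps(s,t)$. The \emph{level} of the node $t_i$ is the rational number $-\deg t_i\geq0$.

\subsection{Passing from one level to the next}

\begin{define}\label{level}
Let $q>0$ be rational. A ray $\gamma$ of $S(K)$ with origin $x$ \emph{has level $q$} if there are a polynomial $\sigma\in K[v]$ of degree $N\geq1$ with positive leading coefficient, and a positive germ $\theta(v)$ of degree $-qN$, such that as $v\to+\infty$:
\begin{itemize}
\item[(a)] $\omega(\sigma(v),\theta(v))$ has a nonzero limit;
\item[(b)] $\gamma(v)=\Gamma(\sigma(v),\theta(v))+v^{\kappa N/2}(e+o(1))$, where the coordinates of $e\in K^n$ are nonzero and have the signs $\veps(\sigma(v),\theta(v))$.
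\end{itemize}
\end{define}

\begin{lem}\label{step}
Let $0\leq q<q'$ be rational numbers such that $q'-q\leq\kappa/(4D)$ and no node has level in $(q,q')$. If $q=0$, or if there is a ray of level $q$, then there is a ray of level $q'$.
\end{lem}
\begin{proof}
We treat first the case $q>0$. Let $\gamma,\sigma,\theta,N,e$ be as in Definition \ref{level}.

\smallskip
\noindent{\bf Step 1.} \emph{Normalization.} Let $a_1=0,a_2,\dots,a_l\geq0$ include all the values $v\geq0$ with $\gamma(v)\notin\Int S(K)$. By \ref{facts}(c) there is an even $m_0\geq2$ such that, for each $V>0$, there is $c_V>0$ with
\begin{equation}\label{old}
B\Big(\gamma(v),\ c_V\prod_{i=1}^l(v-a_i)^{m_0}\Big)\subset S(K)\qquad\text{for }0\leq v\leq V.
\end{equation}
Put $\nu:=lm_0$. For an integer $p\geq2$, the map $v\mapsto v+v^p$ is a diffeomorphism of $[0,+\infty)$. Composing $\gamma$, $\sigma$ and $\theta$ with it preserves the level, $l$ and $m_0$, and it multiplies $N$ by $p$. Taking $p$ divisible enough, we may assume that
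$$
J:=\kappa N/2\geq2\qquad\text{and}\qquad\ell:=N(q'-q)/\nu
$$
are integers, and that the coefficients of $\Phi(v,t):=\Gamma(\sigma(v),\theta(v)t)$ have expansions in $v$ with integer exponents. Write
$$
\Phi(v,t)=A(v,t)+E(v,t),\qquad A(v,t)=\sum_{j\geq J}v^jA_j(t).
$$
Here the sum is finite, each $A_j\in K[t]^n$ has degree at most $D$, and $E$ is a polynomial in $t$ whose coefficients are germs of degree at most $J-1$. By (b),
\begin{equation}\label{split}
\gamma(v)=A(v,1)+v^Je+\gamma_0(v),\qquad\gamma_0\in K[v]^n,\quad\deg\gamma_0\leq J-1.
\end{equation}

In the variable $t$ of $\Phi$ the nodes become $\tau_i(v):=t_i(\sigma(v))/\theta(v)$. Let $c_i\in[0,+\infty]$ be the limit of $\tau_i$. By (a), $c_i\neq1$. If $c_i=0$, then $t_i$ has level $>q$, hence $\geq q'$, and so $\tau_i=O(v^{-\ell\nu})$. We call the index $i$ \emph{active} if $0<c_i<1$.

\smallskip
\noindent{\bf Step 2.} \emph{A curve in the $(v,t)$-plane.} Put
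$$
M:=m+1,\qquad Q:=r(M+1)+1,\qquad k:=\ell(1+Q\nu).
$$
The bound on $q'-q$ gives
\begin{equation}\label{poles}
kD\leq2Q\ell\nu D=2QN(q'-q)D\leq QJ.
\end{equation}
For a large $\lambda\in K$ consider the following functions of $u\geq0$:
$$
w:=\prod_{i=1}^l\Big(u-\frac{a_i}{\lambda}\Big)^{m_0},\qquad v:=\lambda u(1+w)^Q,\qquad t:=(1+w)^{-k}.
$$
Note that $w\geq0$, and that $w\to u^\nu$ coefficientwise as $\lambda\to+\infty$. From now on $c$ and $C$ denote positive constants that may change from line to line. They depend neither on $u$ nor on $\lambda$, once $\lambda$ is large.

Fix an interval $I=[\delta,1/\delta]$, with $0<\delta<1$, whose interior contains the positive solution of $(1+u^\nu)^{-k}=c_i$ for each active $i$. On $I$ we have $v\geq\lambda\delta$, the quotient $v'/v$ is bounded, $w'\geq c$ and $t'\leq-c$. Let $i$ be active. By \ref{facts}(b), the function $\tau_i(v(u))-c_i$ and its derivative tend to $0$ uniformly on $I$ as $\lambda\to+\infty$. Hence $t-\tau_i(v)$ has derivative $\leq-c$ on $I$, and it has exactly one zero $u_i\in I$. Put
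$$
w_i:=w(u_i),\qquad\pi(u):=\prod_{i\text{ active}}\frac{|w-w_i|}{1+w}.
$$
On $I$, each factor of $\pi$ lies between $c|u-u_i|$ and $C|u-u_i|$. Outside $I$, it lies between $c$ and $C$.

We claim that there is $V_0$, independent of $\lambda$, such that whenever $v(u)\geq V_0$,
\begin{equation}\label{omega}
\omega(\sigma(v),\theta(v)t)=\prod_{i=1}^r\frac{|t-\tau_i(v)|}{t+\tau_i(v)}\geq c\,\pi,
\end{equation}
and the nodes $\tau_i(v)$ in $(t,1]$ are exactly those with $i$ active and $w>w_i$. We check each node.
\begin{itemize}
\item If $c_i>1$, then $\tau_i(v)\geq1+c$, while $t\leq1$.
\item Let $i$ be active. On $I$ we use the bound on the derivative of $t-\tau_i(v)$. To the left of $I$ we have $t\geq c_i+c$, and to the right $t\leq c_i-c$, while $\tau_i(v)$ is close to $c_i$.
\item If $c_i=0$, then $\tau_i(v)\leq t/2$. For $u\leq\delta$ this holds because $t\geq c$. For $u\geq\delta$ we have $1+w\leq Cu^\nu$, so $v^\nu\geq c\lambda^\nu(1+w)^{1+Q\nu}$, and therefore $\tau_i(v)\leq Cv^{-\ell\nu}\leq C\lambda^{-\ell\nu}t$.
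\end{itemize}
This proves the claim. We also take $V_0$ so large that, for $v\geq V_0$, all the germs involved are defined and smooth, and Lemma \ref{nodes} holds at $s=\sigma(v)$.

\smallskip
\noindent{\bf Step 3.} \emph{The new ray.} For $i$ active and $1\leq j\leq n$, let $m_{ij}\in\{M,M+1\}$ be odd if $\veps_j$ changes sign at the node $t_i$, and even otherwise. Define $\psi=(\psi_1,\dots,\psi_n)$ by
$$
\psi_j:=b_j\prod_{i\text{ active}}\Big(\frac{w-w_i}{1+w}\Big)^{m_{ij}},
$$
where $b_j\in K$ is chosen so that $\psi_j=e_j$ when $w=0$. Then $c\leq|b_j|\leq C$. Suppose that $v\geq V_0$ and $\pi\neq0$, and write $\veps:=\veps(\sigma(v),\theta(v)t)$. By (b) and the claim of Step 2,
\begin{equation}\label{push}
c\,\pi^{M+1}\leq\veps_j\psi_j\leq C\,\pi^{M}.
\end{equation}

Next consider on $I$ the function
$$
g(u):=\frac{E(v,t)-\gamma_0(v)}{(\lambda u)^{J-1}\,w}.
$$
By \ref{facts}(b), $g$ and its derivatives up to any fixed order are bounded on $I$ independently of $\lambda$. Let $H$ be its Hermite interpolation polynomial at the points $u_i$, each repeated $M+1$ times ($H:=0$ if no index is active). By \ref{facts}(d), $H$ has degree $<Q$ and bounded coefficients, and $|g-H|\leq C\pi^{M+1}$ on $I$. Define
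$$
\gamma^*(u):=A(v,t)+v^J\psi+\gamma_0(v)+(\lambda u)^{J-1}\,w\,H(u).
$$
This is a polynomial in $u$. Indeed, $v^J$ is divisible by $(1+w)^{QJ}$. This clears the denominators of the $A_j(t)$ by \eqref{poles}, and those of $\psi$ because $r(M+1)\leq QJ$. As $a_1=0$, both $v$ and $w$ vanish at $u=0$, so $\gamma^*(0)=\gamma_0(0)=x$.

\smallskip
\noindent{\bf Step 4.} \emph{Large values of $v$.} For $v\geq V_0$ write
$$
\Delta:=\gamma^*(u)-\Phi(v,t)=v^J\psi+R,\qquad R:=\gamma_0(v)-E(v,t)+(\lambda u)^{J-1}wH(u).
$$
We have
\begin{equation}\label{rest}
|R|\leq Cv^{J-1}\pi^{M+1}.
\end{equation}
On $I$ this follows from $R=(\lambda u)^{J-1}w\,(H-g)$. Outside $I$ we have $\pi\geq c$ and $|\gamma_0-E|\leq Cv^{J-1}$. Moreover $u\leq C(1+w)$, so $|wH|\leq C(1+w)^Q$. Since $J\geq2$, the last term of $R$ is also at most $Cv^{J-1}$.

By \eqref{push} and \eqref{rest}, if $v$ is large and $\pi\neq0$, then $\veps_j\Delta_j\geq cv^J\pi^{M+1}$ and $|\Delta|\leq Cv^J\pi^M$. By \eqref{omega}, the number $\varrho:=\sigma(v)^\kappa\,\omega(\sigma(v),\theta(v)t)^m$ is at least $cv^{2J}\pi^m$. As $m+M+1=2M$, we obtain
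$$
|\Delta|^2\leq Cv^{2J}\pi^{2M},\qquad\varrho\,\veps_j\Delta_j\geq c\,v^{3J}\pi^{2M}.
$$
Thus there is $V\geq V_0$, independent of $\lambda$, such that $\Delta\in\Pet_\veps(\varrho)$ whenever $v\geq V$ and $\pi\neq0$. For such $u$, \eqref{room} gives $\gamma^*(u)\in\Int S(K)$. At the points $u_i$, where $\pi=0$, we have $\Delta=0$, and so $\gamma^*(u_i)=\Phi(v,t)\in S(K)$.

\smallskip
\noindent{\bf Step 5.} \emph{Small values of $v$.} Now $V$ is fixed. If $v(u)\leq V$, then $\lambda u\leq V$ and $w\leq1$. Hence $|t-1|$, $|\psi-e|$ and $|v-\lambda u|$ are all at most $Cw$. Comparing $\gamma^*$ with \eqref{split} gives
$$
|\gamma^*(u)-\gamma(\lambda u)|\leq Cw=C\lambda^{-\nu}\prod_{i=1}^l(\lambda u-a_i)^{m_0}.
$$
Fix $\lambda$ so large that all the previous estimates hold and $C\lambda^{-\nu}<c_V$. By \eqref{old}, $\gamma^*(u)\in\Int S(K)$ unless $u=a_i/\lambda$, and in that case $\gamma^*(u)=\gamma(a_i)\in S(K)$. Together with Step 4, this shows that $\gamma^*$ is a ray.

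\smallskip
\noindent{\bf Step 6.} \emph{The new level.} Put $\sigma^*(u):=\sigma(v(u))$, of degree $N^*:=N(1+Q\nu)$, and $\theta^*(u):=\theta(v(u))\,t(u)$. Then
$$
\deg\theta^*=-qN(1+Q\nu)-k\nu=-(qN+\ell\nu)(1+Q\nu)=-q'N^*.
$$
Condition (a) follows from \eqref{omega}, since $\pi\to1$ as $u\to+\infty$. Condition (b) follows from \eqref{push} and \eqref{rest}, since $v^J$ is asymptotic to $\lambda^Ju^{\kappa N^*/2}$. So $\gamma^*$ has level $q'$.

\smallskip
\noindent{\bf The case $q=0$.} Here there is no previous ray, and the new ray starts at the node $t_1=1$. Take $\sigma(v):=v^N$ and $\theta:=1$. Choose $N$ so that $J:=\kappa N/2\geq2$ and $Nq'$ are integers and $\Phi=A+E$ as in Step 1. All the limits $c_i$ lie in $[0,1]$, and now $i$ is called active if $c_i>0$. With $M$ and $Q$ as before, put
$$
k:=QNq',\qquad w:=u,\qquad v:=\lambda(1+u)^Q,\qquad t:=(1+u)^{-k}.
$$
Again $kD\leq QJ$. Let $I:=[0,1/\delta]$, where $(1+1/\delta)^{-k}<c_i$ for all active $i$. For such $i$, the function $t-\tau_i(v)$ is nonnegative at $0$, negative at $1/\delta$, and has derivative $\leq-c$ on $I$. So it has exactly one zero $u_i=w_i\in I$, and $u_1=0$. For the other nodes, $\tau_i(v)\leq Cv^{-Nq'}=C\lambda^{-Nq'}t$. Thus the claim of Step 2 holds.

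Define $\psi$ as in Step 3, with $m_{1j}:=M$ and with $b_j=\pm1$ equal to the value of $\veps_j$ just below the smallest active node. Then \eqref{push} holds. Let $H$ interpolate $E(v,t)/\lambda^{J-1}$ at the points $u_i$, each repeated $M+1$ times, and put
$$
\gamma^*(u):=A(v,t)+v^J\psi+\lambda^{J-1}H(u).
$$
This is a polynomial curve, and $R:=\lambda^{J-1}H-E(v,t)$ satisfies \eqref{rest} for the same reasons as before. As $v\geq\lambda$, Step 4 applies to all $u\geq0$ when $\lambda$ is large. So $\gamma^*$ is a ray, and its origin is $\Phi(\lambda,1)=x$ because $\pi(0)=0$. Finally, $\sigma^*:=\sigma\circ v$ has degree $NQ$ and $\theta^*:=t$ has degree $-q'NQ$. As in Step 6, $\gamma^*$ has level $q'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bend}]
Choose rational numbers $0=q_0<q_1<\dots<q_f$, with gaps at most $\kappa/(4D)$, that include the levels of all the nodes. Take $q_f>0$ larger than the degrees of all the coefficients of $\Gamma$. Applying Lemma \ref{step} $f$ times gives a ray $\gamma$ of level $q_f$. By the choice of $q_f$, the difference $\Gamma(\sigma(v),\theta(v))-y(\sigma(v))$ tends to $0$. Then (b) gives $\deg(\gamma-y\circ\sigma)\leq\kappa N/2<N=\deg\sigma$. Rescaling $v$ by a positive constant makes $\sigma$ monic.
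\end{proof}

\section{Spacious sets as polynomial images}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}]
Assertions (i) and (ii) are equivalent by Theorem \ref{dim}.

(ii)$\Rightarrow$(iii). Let $S=f(\R^N)$. The images of segments are paths of degree at most $\deg f$. Since $\Int S\neq\varnothing$, the polynomial $P\circ f$ is nonconstant for each $P\in\Pp$. Choose $b\in\R^N$ at which none of their leading forms vanishes. Then $|P(f(tb))|\to+\infty$ as $t\to+\infty$ for all $P\in\Pp$. As $S$ is spacious, it contains arbitrarily large balls.

(iii)$\Rightarrow$(ii). Let $y$ be the curve fixed in Section \ref{s5}. For $N\geq1$ consider the family of curves
$$
F_N(\tau,t):=y(\sigma(t))+\xi(t),
$$
where $\tau$ is the tuple of coefficients of a monic $\sigma\in\R[t]$ of degree $N$ and of a curve $\xi\in\R[t]^n$ of degree $<N$. When $t$ exceeds a suitable polynomial in $\tau$, the value $\sigma(t)$ is large and greater than $|\xi(t)|$. Then $F_N(\tau,t)\in B(y(\sigma(t)),\sigma(t))\subset\Int S$.

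Let $S_N\subset S$ be the set of origins of the rays of $S$ in this family. By Theorem \ref{rays} it is enough to show that $S_N=S$ for some $N$. A semialgebraic subset of the line is finite exactly when it contains no interval, so being a ray is a first order condition on the coefficients. Thus $S_N$ is semialgebraic, and $S_N(K)$ has the same description over any real closed extension $K$. Replacing $t$ by a power of $t$ shows that $S_N\subset S_{N'}$ if $N$ divides $N'$.

Suppose that for each $i\geq1$ there is a point $x_i\in S\setminus S_{i!}$. Let $K$ be the ultrapower of $\R$ with respect to a nonprincipal ultrafilter on the positive integers, and let $x\in S(K)$ be the class of $(x_i)$. By Proposition \ref{bend}, $x\in S_N(K)$ for some $N$. Hence $x_i\in S_N$ for infinitely many $i$. This is a contradiction, because $S_N\subset S_{i!}$ for $i\geq N$.

For the last statement, note that the Zariski closure of a semilinear set is a finite union of affine subspaces. For a polynomial image this closure is irreducible, so it is the affine hull, and the set has nonempty interior in it. We may therefore work in the affine hull, where Example \ref{ex}(1) applies.
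\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}(ii)]
Polynomial images are connected. Conversely, suppose that $S:=\R^n\setminus C$ is connected. For each $x\in S$ there is a unit vector $\nu_x$ such that $H_x:=\{z:\ \langle z-x,\nu_x\rangle>0\}\subset S$. So $S$ is spacious and contains arbitrarily large balls. By Theorem \ref{main} it suffices to join any $x,x'\in S$ by a path of degree at most $3$. We use
$$
\gamma(t):=(1-t)x+tx'+\mu\,t(1-t)\,\phi(t),
$$
with $\phi$ affine and $\mu>0$ large.

\noindent{\bf Case 1.} $\nu_{x'}\neq-\nu_x$. Take $\phi:=\nu_x+\nu_{x'}$, which has positive scalar product with both vectors. Then $\gamma((0,\frac12])\subset H_x$ and $\gamma([\frac12,1))\subset H_{x'}$.

\noindent{\bf Case 2.} $\nu_{x'}=-\nu_x$. There is an open half-space $H\subset S$ whose inner unit normal $\nu$ is not $\pm\nu_x$. Otherwise $\Cl C$, and hence its relative interior, would be invariant under the translations orthogonal to $\nu_x$. Then $C$ would contain a hyperplane separating $H_x$ from $H_{x'}$, although $S$ is connected. Put $w:=\nu-\langle\nu,\nu_x\rangle\nu_x\neq0$ and $\phi(t):=w+\frac12|w|^2(1-2t)\nu_x$. On $[0,1]$ we have $\langle\phi,\nu\rangle\geq\frac12|w|^2$, and $\langle\phi,\nu_x\rangle$ has the sign of $1-2t$. Hence $\gamma((0,\frac14])\subset H_x$, $\gamma([\frac14,\frac34])\subset H$ and $\gamma([\frac34,1))\subset H_{x'}$.
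\end{proof}

\section{Application: Points at infinity of a polynomial image}\label{s7}

Let $X\subset\R\PP^{n-1}$ be a closed semialgebraic set, and let $\widehat X\subset\R^n$ be the union of the lines that it parametrizes. A \emph{rational arc of degree $e$ in $X$} is a curve $\phi(t)=c_0+c_1t+\dots+c_et^e$ such that $c_0,c_e\neq0$ and $\phi([0,+\infty))\subset\widehat X$. It goes from $[c_0]$ to $[c_e]$, and $t^e\phi(1/t)$ is the reverse arc. A \emph{chain} is a finite sequence of arcs, each of which starts where the previous one ends. Its \emph{total degree} is the sum of their degrees.

We obtain chains from a polynomial curve by means of its Newton polygon. For the converse we use the one-variable case of Viro's patchworking \cite{v}.

\begin{proof}[Proof of Theorem \ref{infinity}]
Let $X=S_\infty$, where $S=f(\R^N)$ and $d:=\deg f\geq1$. Choose $b\in\R^N$ at which the leading form $f_d$ of $f$ is nonzero, and let $p\in X$. By curve selection there is a semialgebraic germ $a(s)$ in $\R^N$ with $|f(a(s))|\to+\infty$ and $[f(a(s))]\to p$. Write
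$$
f(a(s)+tb)=\sum_{i=0}^dg_i(s)\,t^i,
$$
and for $g_i\neq0$ let $c_i\in\R^n$ be the leading coefficient of $g_i$. Then $[c_0]=p$ and $c_d=f_d(b)$.

Consider an edge of the upper boundary of the convex hull of the points $(i,\deg g_i)$. It lies on the graph of a function $i\mapsto h-qi$, and $h\geq\deg g_0>0$. For each $t\in\R$,
$$
\lim_{s\to+\infty}s^{-h}f(a(s)+ts^qb)=\sum_{i\text{ on the edge}}c_it^i.
$$
Since $h>0$, this limit belongs to $\widehat X$. After division by the lowest power of $t$ it is a rational arc in $X$. The successive edges give a chain of total degree $d$ from $p$ to the fixed point $[f_d(b)]$. Hence the condition holds with $D=2d$.

Conversely, assume the condition and fix $[c]\in X$. Put $d:=D+1$, $\delta:=1/(4d(d+1))$ and
$$
U:=\{x\in\R^n:\ \dist(x,\widehat X)<|x|^{1-\delta}\}.
$$
This is an open semialgebraic set with $U_\infty\subset X$. Since $d\delta<1/2$, the family $F(\tau,t):=ct^d+\sum_{i<d}\tau_it^i$, with $\tau_i\in\R^n$, satisfies the hypothesis of Theorem \ref{rays} for $U$. It is therefore enough to show that each $p\in X$ is a limit of origins of rays of $U$ in this family.

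Take a chain from $p$ to $[c]$ of total degree at most $D$. Divide each arc by the greatest common divisor of its components, so that it has no zeros, and discard the arcs of degree $0$. Append an arc $(1+t)^ec$ to make the total degree equal to $d$. Multiply the arcs by nonzero scalars, from the last one backwards, so that the last coefficient of each is the first coefficient of the next. We get indices $0=i_0<\dots<i_l=d$ and vectors $c_0,\dots,c_d=c$, with $[c_0]=p$, such that the $j$-th arc $\phi_j$ has coefficients $c_{i_{j-1}},\dots,c_{i_j}$. Define $h(d):=0$ and $h(i-1):=h(i)+j$ for $i_{j-1}<i\leq i_j$. For large $s$ put
$$
\gamma_s(t):=\sum_{i=0}^dc_i\,s^{h(i)}t^i,\qquad\mu(t):=\max_is^{h(i)}t^i\geq s.
$$

Given $t\geq0$, choose $j$ such that $t\geq s^{j-1/2}$ (unless $j=1$) and $t\leq s^{j+1/2}$ (unless $j=l$). The terms with $i_{j-1}\leq i\leq i_j$ add up to a multiple of $\phi_j(t/s^j)$, which lies in $\widehat X$. The norm of this sum is at least a positive constant times $\mu(t)$, because $\phi_j$ has no zeros. The other terms are $O(s^{-1/2}\mu(t))$. Hence, with constants independent of $s$ and $t$, the norm $|\gamma_s(t)|$ is comparable to $\mu(t)$, and
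$$
\dist(\gamma_s(t),\widehat X)\leq Cs^{-1/2}\mu(t).
$$

Note that $h(i)\leq d(d-i)$. If $t\leq s^{d+1}$, then $\mu(t)\leq s^{d(d+1)}$, so this distance is at most $C\mu(t)^{1-2\delta}$. If $t\geq s^{d+1}$, then $\mu(t)=t^d$ and
$$
\dist(\gamma_s(t),\widehat X)\leq|\gamma_s(t)-ct^d|\leq Cs^dt^{d-1}\leq C\mu(t)^{1-4\delta}.
$$
Thus $\gamma_s$ is a ray of $U$ for all large $s$. Its origin $s^{h(0)}c_0$ tends to $p$, as required.
\end{proof}

In particular, connectedness of $X$ is far from sufficient. By L\"uroth's theorem, if the set of points at infinity of a polynomial image lies on an irreducible curve of positive genus, then it has at most one point. So the oval of a nonsingular plane cubic never occurs, whereas every closed connected semialgebraic subset of a nonsingular conic does.

\end{document}
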